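\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\chq}{\operatorname{ch}_q}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title[The fermionic bound for KR fusion products]{Fusion products of
Kirillov-Reshetikhin modules and the $q$-Pascal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

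\begin{abstract}
Ardonne and Kedem proved that the graded multiplicities in a fusion product
of Kirillov-Reshetikhin modules are bounded above by the fermionic sum, for
every simple Lie algebra. We give a short proof of this theorem by induction.
It rests on one observation: the leading coefficient of the highest
non-vanishing power of a simple root current acts like a translation. The
resulting exact sequence matches the $q$-Pascal rule for the fermionic sum.
Neither a dual space of rational functions nor a filtration by
multipartitions is needed, and all types are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Feigin and Loktev \cite{FL} attached a graded $\g[t]$-module, the fusion
product, to any family of cyclic modules of the current algebra $\g[t]$ placed
at distinct points $\zeta_1,\dots,\zeta_N$. Each tensor product multiplicity
is thereby refined to a polynomial in $q$, which they conjectured to be
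independent of the points. When the factors are Kirillov-Reshetikhin (KR)
modules with highest weights $\bR=(a_1\omega_{i_1},\dots,a_N\omega_{i_N})$, we
write $M_{\lambda,\bR}(q)$ for the polynomial which counts the irreducible
$\g$-module $V_\lambda$.

The main theorem of Ardonne and Kedem \cite[Theorem 5.2]{AK} is the
coefficientwise inequality
\begin{equation}\label{intro}
M_{\lambda,\bR}(q^{-1})\ \le\ \sum_{\bm}q^{Q(\bm)}
\prod_{i,a}\qbin{m_{i,a}+P_{i,a}}{m_{i,a}},
\end{equation}
valid for every simple Lie algebra $\g$. On the right is the fermionic sum of
\cite{KR,HKOTY}, restricted to non-negative vacancy numbers $P_{i,a}$ (see
Section \ref{sec:fermionic}). Whenever the two sides agree at $q=1$, which is
the Kirillov-Reshetikhin conjecture, \eqref{intro} is an equality and the
conjecture of Feigin and Loktev follows. The last step in the proof of the
agreement at $q=1$ was later supplied by Di Francesco and Kedem \cite{DFK}.

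The proofs of \eqref{intro} known to us all use the functional model of Feigin
and Stoyanovsky \cite{FS}. This is so in \cite{AKS} for type $A$, in \cite{AK}
and the review \cite{Ked}, in Naoi's work on the defining relations of the
fusion product \cite{Naoi}, and in Lin's twisted version \cite{Lin}. One
realizes the dual of the multiplicity space by rational functions in many
variables, and filters it by restriction to diagonals indexed by
multipartitions. One then bounds the order of the zero or pole between every
two groups of variables, and at every point $\zeta_p$, and counts the
symmetric polynomials which remain.

\smallskip

The purpose of this paper is to prove \eqref{intro} without these steps. We
work with a module over $\n_-[t,t^{-1}]$ generated by a vector $v$, and record
only the degrees in $z$ of the series $f_i(z)^av$, where $f_i(z)$ is a simple
root current. Among the non-zero series we take one with
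$a(\alpha_i,\alpha_i)$ maximal, and let $u$ be its leading coefficient.
Dividing by the submodule generated by $u$ lowers one of the degrees. In the
submodule itself, the bounds on the degrees are shifted by a translation. These
two modules account for the two terms of the $q$-Pascal rule, and
\eqref{intro} follows by induction. Everything we need to know about $u$ comes
from a single identity in one variable, Theorem \ref{exchange}.

\smallskip

Several ingredients have a history. The relations of Lemma \ref{relations} are
the easy half of Naoi's presentation \cite[Theorem B]{Naoi}. The powers
$f_i(z)^a$ are the quasi-particles of \cite{FS,Geo}, and Step 1 of the
Appendix is a form of their known locality; compare \cite{Geo,But} and
\cite[Lemma A.2]{AK}. Step 3 differentiates $f_i(z)^{a+1}=0$, a standard
device which also underlies \cite[Lemma A.1]{AK}. Theorem \ref{exchange} is
modelled on the vertex operator formula of Frenkel and Kac \cite{FK} and of
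Lepowsky and Primc \cite{LP}, which expresses the highest power of a current
on an integrable module through a translation. Character recursions have been
derived from exact sequences for $\widehat{\mathfrak{sl}}_2$ coinvariants and
principal subspaces in \cite{FKLMM,CLM}, and for certain families of fusion
products in \cite{FJKLM,CV}. What appears to be new is the induction on the
largest quasi-particle, in which the same identity controls both the submodule
and its coinvariants. No result of the papers cited in this paragraph is used
in our proof of \eqref{intro}.

\smallskip

Section 2 fixes the notation. In Section 3 we express the multiplicity space
through a module over the loop algebra. Section 4 states the identity and
draws two consequences from it. The induction is carried out in Section 5,
which ends with the bound and the cases of equality. The Appendix contains the
full proof of the identity.

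\section{Notation}

\subsection{Lie algebras}
Let $\g=\n_-\oplus\h\oplus\n_+$ be a complex simple Lie algebra, with simple
roots $\alpha_i$, fundamental weights $\omega_i$ and Chevalley generators
$e_i,h_i,f_i$, where $i\in I$. Its Cartan matrix is
$C_{ij}=\alpha_j(h_i)=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$, so the Serre
relation reads $(\ad f_i)^{1-C_{ij}}f_j=0$ for $i\ne j$. Put
$\Gamma=\sum_i\Z_{\ge0}\alpha_i$. For $x\in\g$, the element
$x[n]=x\otimes t^n$ is given degree $n$.

If $Z=\bigoplus_nZ[n]$ is a finite-dimensional graded space, then
$\chq Z=\sum_nq^n\dim Z[n]$. Inequalities between Laurent polynomials in $q$
are meant coefficientwise.

\subsection{Kirillov-Reshetikhin modules}

\begin{defn}
For $i\in I$, $a\ge1$ and $\zeta\in\C$, the $\g[t]$-module
$\KR_{a\omega_i}(\zeta)$ has one generator $v$ and the relations
\begin{equation}\label{KRrel}
\n_+[t]v=0,\quad h_j[n]v=\delta_{ij}a\zeta^nv,\quad
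f_j[n]v=\delta_{ij}\zeta^nf_iv,\quad f_i^{a+1}v=0,
\end{equation}
where $j\in I$ and $n\ge0$.
\end{defn}

This is the definition of \cite{AK}, written in powers of $t$ instead of
$t-\zeta$. The module is finite-dimensional \cite{Chari}. Throughout the paper
we fix $\bR=(a_p\omega_{i_p})_{p=1}^N$, distinct points
$\zeta_1,\dots,\zeta_N$ and a dominant integral weight $\lambda$, and we put
$\Lambda=\sum_pa_p\omega_{i_p}$.

\subsection{The fermionic sum}\label{sec:fermionic}
Let $S=I\times\Z_{>0}$. The \emph{size} of $s=(i,a)\in S$ is
$|s|=a(\alpha_i,\alpha_i)$. For $s=(i,a)$ and $s'=(j,b)$ define
$$
K_{s,s'}=\frac{C_{ij}}{(\alpha_j,\alpha_j)}\min(|s|,|s'|)=
\begin{cases}2\min(a,b),&i=j,\\
-\min(|C_{ji}|a,|C_{ij}|b),&i\ne j.\end{cases}
$$
The matrix $K$ is symmetric, $K_{s,s}=2a$, and
\begin{equation}\label{largest}
K_{s,s'}=bC_{ij}\qquad\text{if }|s|\ge|s'|.
\end{equation}
A \emph{configuration of weight $\gamma$} is a finitely supported family
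$\bm=(m_s)_{s\in S}$ of non-negative integers with
$\sum_{i,a}m_{i,a}\,a\alpha_i=\gamma$. Put
\begin{equation}\label{data}
\phi^\bR_{i,a}=\sum_{p:\,i_p=i}\min(a,a_p),\qquad
P_s=\phi^\bR_s-(K\bm)_s,\qquad
Q(\bm)=\tfrac12\bm\cdot K\bm-\bm\cdot\phi^\bR.
\end{equation}
In the notation of \cite{AK}, $K=2A-B$ and $\phi^\bR=A\vec{\mathbf n}$. The sum
in \eqref{intro} runs over the configurations of weight $\Lambda-\lambda$ with
$P_s\ge0$ for every $s\in S$.

The Kirillov-Reshetikhin conjecture asserts that this sum, at $q=1$, is the
multiplicity of $V_\lambda$ in $\bigotimes_p\KR_{a_p\omega_{i_p}}(\zeta_p)$.
It enters only in Theorem \ref{equality}.

\section{The fusion product and its coinvariants}

\subsection{Relations in the fusion product}
Let $\bv\in\bigotimes_p\KR_{a_p\omega_{i_p}}(\zeta_p)$ be the tensor product of
the generators. Let $V^{\le n}$ be the span of the vectors $X\bv$ with
$X\in U(\g[t])$ of degree at most $n$; it is zero for $n<0$. The fusion product
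is the graded $\g[t]$-module
$$
F=\bigoplus_{n\ge0}V^{\le n}/V^{\le n-1}.
$$
It is generated by the class $v$ of $\bv$ in degree $0$, and
$F=U(\n_-[t])v$ by \eqref{KRrel} and the PBW theorem. The polynomial
$M_{\lambda,\bR}(q)$ is the graded multiplicity of $V_\lambda$ in $F$. Since
$V_\mu/\n_-V_\mu$ is a line of weight $\mu$,
\begin{equation}\label{mult}
M_{\lambda,\bR}(q)=\chq\,(F/\n_-F)_\lambda ,
\end{equation}
where the subscript denotes the weight space.

\begin{lemma}\label{relations}
Let $f_i^{\ge}(z)=\sum_{n\ge0}f_i[n]z^{n+1}$. In $F$, the series
$f_i^{\ge}(z)^av$ is a polynomial of degree at most $\phi^\bR_{i,a}$.
\end{lemma}

\begin{proof}
Write $f_i^{\ge}(z)^a=\sum_kX_kz^k$, so that $X_k$ has degree $k-a$. Let
$f_i^{(p)}$ denote $f_i$ acting on the $p$th factor. As the $f_i[n]$ commute,
\eqref{KRrel} gives
$$
\sum_kX_k\bv\,z^k=
\Bigl(\sum_{p:\,i_p=i}\frac{z}{1-\zeta_pz}\,f_i^{(p)}\Bigr)^a\bv .
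$$
In a non-zero term of the expanded power, $f_i^{(p)}$ occurs at most
$\min(a,a_p)$ times. Multiplication by
$\prod_{p:\,i_p=i}(1-\zeta_pz)^{\min(a,a_p)}$ therefore gives a polynomial of
degree at most $\phi^\bR_{i,a}$. So for $k>\phi^\bR_{i,a}$ the vector $X_k\bv$
is a combination of the $X_l\bv$ with $l<k$. It then lies in $V^{\le k-a-1}$,
which means that $X_kv=0$.
\end{proof}

\subsection{Passage to the loop algebra}
Let $\cL=\n_-[t,t^{-1}]$ and $U=U(\cL)$. The algebra $U$ is generated by the
$f_j[n]$. Thus $U=\bigoplus_{\beta\in\Gamma}U_\beta$, where $U_\beta$ is
spanned by the \emph{words} $f_{j_1}[n_1]\cdots f_{j_k}[n_k]$ with
$\alpha_{j_1}+\dots+\alpha_{j_k}=\beta$. We call a cyclic module $W=Uv$
\emph{graded} if it inherits from $U$ both this grading and the grading by
degree. We call $W$ \emph{smooth} if each of its vectors is killed by
$t^k\n_-[t]$ for some $k$. Put
$$
f_i(z)=\sum_{n\in\Z}f_i[n]z^{n+1}.
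$$
The $f_i[n]$ commute, so for $w$ in a smooth module $W$ the terms with large
$n$ may be dropped when computing $f_i(z)^aw$. Hence $f_i(z)^aw$ is a
well-defined element of $W((z^{-1}))$. Its degree is the largest exponent of
$z$ which occurs, with $\deg0=-\infty$.

The induced module $\widehat F=U\otimes_{U(\n_-[t])}F=Uv$ is graded. It is also
smooth: $v$ is killed by some $t^k\n_-[t]$ because $F$ is graded and
finite-dimensional, and if $t^k\n_-[t]$ kills $w$, then $t^{k+|n|}\n_-[t]$
kills $f_j[n]w$. The PBW theorem gives
$\widehat F=U(t^{-1}\n_-[t^{-1}])\otimes F$, and so
\begin{equation}\label{coinv}
\widehat F/\n_-[t^{-1}]\widehat F\simeq F/\n_-F.
\end{equation}
Finally, $f_i(z)-f_i^{\ge}(z)$ contains no positive power of $z$, and
$\phi^\bR_{i,a}$ is non-negative and non-decreasing in $a$. By Lemma
\ref{relations} and the binomial formula,
\begin{equation}\label{degrees}
\deg f_i(z)^av\le\phi^\bR_{i,a}\qquad\text{in }\widehat F.
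\end{equation}

\section{The highest power of a current}

In this section $W=Uv$ is a smooth module, and $(i,a)\in S$ satisfies
$$
f_i(z)^{a+1}v=0.
$$
For a generator $x=f_j[n]$, let $x^+$ and $x^-$ be the expansions of
$$
f_j\otimes t^n(1-zt)^{-C_{ij}}
$$
at $z=0$ and at $z=\infty$, respectively. They differ only when $j=i$. By
smoothness $x^+$ acts on $W[z]$, while $x^-\in\cL((z^{-1}))$ acts on
$W((z^{-1}))$.

\begin{thm}\label{exchange}
We have $x^-f_i(z)^a=f_i(z)^ax^+$ as maps $W[z]\to W((z^{-1}))$.
\end{thm}

The proof, a direct computation, is given in the Appendix. We use the theorem
through its leading coefficient.

\begin{lemma}\label{leading}
Suppose that $f_i(z)^av=uz^d+(\text{lower powers of }z)$. Then
\begin{enumerate}
\item[(i)] $\deg f_j(z)^bu\le\deg f_j(z)^bv-bC_{ij}$ for all $(j,b)\in S$;
\item[(ii)] $U_\beta u\subset\n_-[t^{-1}]W$ whenever $d-\beta(h_i)<2a$.
\end{enumerate}
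\end{lemma}

\begin{proof}
For a word $X=x_1\cdots x_k$ in $U_\beta$, put $X^\pm=x_1^\pm\cdots x_k^\pm$.
Let $\tau X$ be the word obtained by translating each letter $f_j[n]$ to
$f_j[n-C_{ij}]$. The leading term of $f_j[n]^-$ is
$(-z)^{-C_{ij}}f_j[n-C_{ij}]$, and $X^-f_i(z)^av=f_i(z)^aX^+v$ by Theorem
\ref{exchange}. Writing $[z^e]$ for the coefficient of $z^e$, we obtain
\begin{equation}\label{key}
(\tau X)\,u=(-1)^{\beta(h_i)}\,[z^{d-\beta(h_i)}]\ f_i(z)^aX^+v .
\end{equation}

(i) Take $X=f_j[n_1]\cdots f_j[n_b]$, multiply \eqref{key} by
$y^{\sum_l(n_l+1)}$, and sum over $n_1,\dots,n_b$. By smoothness, only finitely
many words contribute to each power of $y$. Since
$\sum_nf_j[n]^+y^{n+1}=(1-z/y)^{-C_{ij}}f_j(y)$, expanded in non-negative
powers of $z/y$, the result is
$$
y^{bC_{ij}}f_j(y)^bu=\pm[z^{d-bC_{ij}}]\
f_i(z)^a\,(1-z/y)^{-bC_{ij}}f_j(y)^bv .
$$
The degree in $y$ of the right side is at most $\deg f_j(y)^bv$.

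(ii) Since $X^+v\in W[z]$, the right side of \eqref{key} is a sum of vectors
$f_i[n_1]\cdots f_i[n_a]w$ with $w\in W$ and $\sum_l(n_l+1)<2a$. In each of
them some $n_l$ is at most $0$, and that factor can be moved to the left. Thus
$(\tau X)u\in\n_-[t^{-1}]W$, and the words $\tau X$ span $U_\beta$.
\end{proof}

\section{Multiplicities in the fusion product of KR-modules}

\subsection{A recursion for fermionic sums}
For $m\ge0$ and $P\in\Z\cup\{-\infty\}$, let $G(m,P)=\sum q^{r_1+\dots+r_m}$,
summed over the weakly decreasing sequences of $m$ integers in $[0,P]$. Thus
$G(0,P)=1$ for every $P$, $G(m,P)=0$ if $m>0>P$, and $G(m,P)=\qbin{m+P}{m}$ if
$P\ge0$. Separating the sequences with $r_1=P$ gives the $q$-Pascal rule
\begin{equation}\label{pascal}
G(m,P)=G(m,P-1)+q^PG(m-1,P)\qquad(m\ge1,\ P\ge0).
\end{equation}
For any function $\phi:S\to\Z\cup\{-\infty\}$ define
$$
\cM(\phi,\gamma)=\sum_{\bm\text{ of weight }\gamma}
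q^{\frac12\bm\cdot K\bm}\prod_{s\in S}G\bigl(m_s,\phi_s-(K\bm)_s\bigr).
$$
This is a Laurent polynomial with non-negative coefficients, and it is
non-decreasing in $\phi$. Let $\epsilon_s$ be the unit vector at $s\in S$.

\begin{lemma}\label{recursion}
Suppose that $s=(i,a)$ satisfies $\phi_s\ge\gamma(h_i)$, and that
$\phi_{s'}=-\infty$ whenever $|s'|>|s|$. Then
$$
\cM(\phi,\gamma)=\cM(\phi-\epsilon_s,\gamma)
+q^{\phi_s-a}\,\cM(\phi-K\epsilon_s,\gamma-a\alpha_i).
$$
\end{lemma}

\begin{proof}
Only configurations supported on $\{s':|s'|\le|s|\}$ contribute to the three
sums. If such an $\bm$ has weight $\gamma$, then $(K\bm)_s=\gamma(h_i)$ by
\eqref{largest}. Its factor at $s$ is therefore $G(m_s,P)$, where
$P=\phi_s-\gamma(h_i)\ge0$. Apply \eqref{pascal} to this factor when $m_s>0$.
The first terms, together with the configurations having $m_s=0$, add up to
$\cM(\phi-\epsilon_s,\gamma)$. In the second terms put $\bm'=\bm-\epsilon_s$.
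Then
$$
\phi-K\bm=(\phi-K\epsilon_s)-K\bm',\qquad
\tfrac12\bm\cdot K\bm+P=\tfrac12\bm'\cdot K\bm'+\phi_s-a,
$$
so these terms add up to $q^{\phi_s-a}\cM(\phi-K\epsilon_s,\gamma-a\alpha_i)$.
\end{proof}

\subsection{A bound on coinvariants}

\begin{thm}\label{bound}
Let $W=Uv$ be a smooth graded module with $\deg f_j(z)^bv\le\phi_{j,b}$ for all
$(j,b)\in S$, and let $\gamma\in\Gamma$. Let $J\subset W$ be a graded subspace
of finite codimension which contains $\n_-[t^{-1}]W$ and every $U_\beta v$ with
$\beta\ne\gamma$. Then $\chq W/J\le\cM(\phi,\gamma)$.
\end{thm}

\begin{proof}
We use induction on the sum of $\dim W/J$ and the height of $\gamma$. The claim
is clear if $J=W$, and also if $\gamma=0$, since $\cM(\phi,0)=1$. Assume that
$J\ne W$ and $\gamma\ne0$.

Dividing by the sum of all graded submodules contained in $J$, we may assume
that $J$ contains no non-zero graded submodule. Since $\cM$ is non-decreasing
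in $\phi$, we may then assume that $\phi_{j,b}=\deg f_j(z)^bv$ for all $(j,b)$.

A non-zero coefficient of $f_j(z)^bv$ generates a graded submodule which is not
contained in $J$, and this forces $\gamma-b\alpha_j\in\Gamma$. Hence only
finitely many of the series $f_j(z)^bv$ are non-zero. At least one is, because
$U_\gamma v\ne0$. Choose $s=(i,a)$ of maximal size with $f_i(z)^av\ne0$, and
let $u$ be the leading coefficient of this series. It lies in $U_{a\alpha_i}v$
and has degree $\phi_s-a$. By maximality $f_i(z)^{a+1}v=0$, so Lemma
\ref{leading} applies. As $Uu\not\subset J$, we have
$U_{\gamma-a\alpha_i}u\not\subset\n_-[t^{-1}]W$, and Lemma \ref{leading}(ii)
gives
\begin{equation}\label{positive}
\phi_s\ge\gamma(h_i).
\end{equation}

Now consider the exact sequence
$$
0\longrightarrow Uu/(J\cap Uu)\longrightarrow W/J
\longrightarrow W/(J+Uu)\longrightarrow0 .
$$
The module $W/Uu$ satisfies the degree bounds $\phi-\epsilon_s$, and
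$\dim W/(J+Uu)<\dim W/J$. The module $Uu$, with generator $u$, satisfies the
degree bounds $\phi-K\epsilon_s$ by Lemma \ref{leading}(i). Indeed, for
$s'=(j,b)$ either $\phi_{s'}=-\infty$, or $|s'|\le|s|$ and $bC_{ij}=K_{s,s'}$
by \eqref{largest}. Its subspace $J\cap Uu$ satisfies the hypothesis with
$\gamma-a\alpha_i$ in place of $\gamma$. The induction hypothesis thus applies
to both ends of the sequence. Taking the degree of $u$ into account, we get
$$
\chq W/J\le\cM(\phi-\epsilon_s,\gamma)
+q^{\phi_s-a}\,\cM(\phi-K\epsilon_s,\gamma-a\alpha_i).
$$
By \eqref{positive} and Lemma \ref{recursion}, the right side is
$\cM(\phi,\gamma)$.
\end{proof}

\subsection{The graded multiplicities}

\begin{thm}[{\cite[Theorem 5.2]{AK}}]\label{main}
For every simple Lie algebra $\g$, every $\bR$, all distinct
$\zeta_1,\dots,\zeta_N$ and every dominant integral weight $\lambda$,
\begin{equation}\label{inequality}
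M_{\lambda,\bR}(q^{-1})\le\sum_{\bm}q^{Q(\bm)}
\prod_{s\in S}\qbin{m_s+P_s}{m_s},
\end{equation}
where $\bm$ runs over the configurations of weight $\Lambda-\lambda$ with
$P_s\ge0$ for all $s\in S$.
\end{thm}

\begin{proof}
Put $\gamma=\Lambda-\lambda$. Both sides vanish unless $\gamma\in\Gamma$. In
that case, apply Theorem \ref{bound} to $W=\widehat F$ and
$J=\n_-[t^{-1}]\widehat F+\sum_{\beta\ne\gamma}U_\beta v$. By \eqref{mult},
\eqref{coinv} and \eqref{degrees},
\begin{equation}\label{cocharge}
M_{\lambda,\bR}(q)\le\cM(\phi^\bR,\gamma)
=\sum_{\bm\text{ of weight }\gamma}q^{\frac12\bm\cdot K\bm}\prod_sG(m_s,P_s).
\end{equation}

It remains to match conventions. In a non-zero term of \eqref{cocharge},
$P_s\ge0$ whenever $m_s>0$. A standard concavity argument extends this to all
$s$. Fix $i$ and regard $P_{i,a}$ as a function of $a\ge0$. It vanishes at
$a=0$ and equals $\lambda(h_i)\ge0$ for large $a$. All its terms in
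\eqref{data} are concave in $a$, except the terms $-2\min(a,b)m_{i,b}$, which
are affine on either side of $b$. So $P_{i,a}$ is concave on each of the
intervals into which the points $b$ with $m_{i,b}>0$ divide $[0,\infty)$. It is
non-negative at both ends of each interval, hence everywhere.

The sums in \eqref{inequality} and \eqref{cocharge} therefore run over the same
configurations. Replace $q$ by $q^{-1}$ in \eqref{cocharge}. This multiplies
each $q$-binomial coefficient by $q^{-m_sP_s}$, and
$-\frac12\bm\cdot K\bm-\sum_sm_sP_s=Q(\bm)$.
\end{proof}

The cases of equality follow as in \cite{AK}, from the same cases of the
Kirillov-Reshetikhin conjecture.

\begin{thm}[{\cite[Theorem 5.3]{AK}}]\label{equality}
If the Kirillov-Reshetikhin conjecture holds for $\g$ and $\bR$, then
\eqref{inequality} is an equality, and $M_{\lambda,\bR}(q)$ does not depend on
the points $\zeta_p$. This applies in type $A$ to every $\bR$ \cite{KSS}, in
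type $D$ when all $a_p=1$ \cite{Sch}, and in the classical types when all
$i_p=1$ \cite{OSS,SS}.
\end{thm}

\begin{proof}
The vector $\bv$ generates the tensor product \cite[Proposition 1.4]{FL}, so
$M_{\lambda,\bR}(1)$ is the tensor product multiplicity. The difference between
the two sides of \eqref{inequality} then has non-negative coefficients and
vanishes at $q=1$.
\end{proof}

\begin{remark}
For every $\g$ and $\bR$, the tensor product multiplicity is at least the
fermionic sum at $q=1$. This follows from \cite{HKOTY,Nak,Her,DFK}, as
explained in \cite[Section 1]{Ked}. Hence \eqref{inequality} is always an
equality. That lower bound is a separate and later result, and we do not
reprove it.
\end{remark}

\section{Conclusion}

The fusion product entered the proof only through the degree bounds
\eqref{degrees}, and the rest of the representation theory is contained in
formula \eqref{key}. Removing the largest quasi-particle first is what keeps
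the argument short. By \eqref{largest}, its interaction with the others depends
only on their total weight. The minima in the matrix $K$ therefore never have
to be computed as orders of zeros or poles: they record the order of removal.
For the same reason, the vacancy number of this quasi-particle is known before
the rest of the configuration is chosen, and \eqref{positive} says that it is
non-negative. This is why the induction produces the restricted form of the
fermionic sum.

\appendix
\section{Proof of Theorem \ref{exchange}}

Both sides are $\C[z]$-linear, so it is enough to apply them to a vector
$w\in W$. Let $x=f_j[n]$. We use the truncated current
$$
\Phi=f_i\otimes g\in\cL((z^{-1})),\qquad g=\sum_{l<k}t^lz^{l+1},\qquad
(1-zt)g=-t^kz^{k+1}.
$$
If $k>0$ is large enough, then $f_i(z)^b$ agrees with $\Phi^b$, for all $b$, on
$w$ and on the finitely many coefficients of $x^+w$. We may therefore compute
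in the associative algebra $U((z^{-1}))$.

\smallskip\noindent
\emph{Step 1: for $j\ne i$, the element $x^+=x^-$ commutes with every power
$f_i(z)^b$.} Put $c=-C_{ij}\ge0$ and $Y=x^\pm=f_j\otimes t^n(1-zt)^c$. Then
$$
Y\Phi^b=\sum_{l=0}^b(-1)^l\binom bl\,\Phi^{b-l}\,(\ad\Phi)^l(Y),\qquad
(\ad\Phi)^l(Y)=(\ad f_i)^lf_j\otimes t^ng^l(1-zt)^c .
$$
For $l>c$ the last expression vanishes by the Serre relation. For
$1\le l\le c$, the factor $t^ng^l(1-zt)^c=t^n(-t^kz^{k+1})^l(1-zt)^{c-l}$ lies
in $t^{n+k}\C[t,z]$, so $(\ad\Phi)^l(Y)$ kills $w$ when $k$ is large. Only the
term $l=0$ survives, and $Y\Phi^bw=\Phi^bYw$. The case $b=a$ is the theorem for
$j\ne i$.

\smallskip\noindent
\emph{Step 2: $f_i(z)^{a+1}$ vanishes on $W$.} It kills the generator $v$.
Suppose that it kills $w$. Then it clearly kills $f_i[n]w$. For $j\ne i$, by
Step 1 it kills
$$
f_j[n]^+w=f_j[n]w+\sum_{l=1}^c\binom cl(-z)^lf_j[n+l]w
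$$
for every $n$. Since $f_j[n]w=0$ for large $n$, descending induction on $n$
shows that it kills every $f_j[n]w$. Its kernel is thus a submodule containing
$v$.

\smallskip\noindent
\emph{Step 3: the case $j=i$.} The two expansions of $(1-zt)^{-2}$ give
$$
x^+=\sum_{l\ge0}(l+1)z^lf_i[n+l],\qquad x^-=-\sum_{l<0}(l+1)z^lf_i[n+l].
$$
All the operators involved now commute. Take $k>n$ large, so that the terms of
$x^+$ with $n+l\ge k$ kill $w$. Once they are dropped, $x^+-x^-$ becomes
$\partial_z(z^{-n}\Phi)$. Hence
$$
\bigl(f_i(z)^ax^+-x^-f_i(z)^a\bigr)w=\Phi^a\,\partial_z(z^{-n}\Phi)\,w
=\Bigl(\frac{z^{-n}}{a+1}\,\partial_z-nz^{-n-1}\Bigr)\Phi^{a+1}w,
$$
which is zero by Step 2. \qed

\end{document}
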